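\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Tor}{\mathbb{T}^3}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\e}{\epsilon}
\newcommand{\Tk}{\overline{T_k}}

\begin{document}

\begin{center}
\Large\textbf{INSULATING RIGID BODIES IN A COMPRESSIBLE ELECTRICALLY CONDUCTING FLUID: EXISTENCE BY A SINGLE LIMIT PASSAGE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

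\bigskip

\begin{center}
\Large\textbf{Abstract}
\end{center}
We give a short proof of Scherz's theorem on the global existence of weak solutions for finitely many insulating rigid bodies in a compressible, electrically conducting fluid with adiabatic exponent $\gamma>\frac32$. The five successive approximations of the original proof are replaced by one. Rigidity and insulation are enforced by the same penalization, so that no time discretization is needed. A truncation of the potential of the momentum allows us to remove the diffusion from the continuity equation without an artificial pressure. No existence or compactness theorem for compressible fluids is used, and the bodies need not be smooth.

\section{Introduction}

The purpose of this article is to simplify the existence theory for insulating rigid bodies which are carried by a viscous, compressible and electrically conducting fluid. Scherz \cite[Theorem 2.1]{scherz} showed that this problem has a weak solution of finite energy on any time interval, whether or not the bodies collide. We prove the same result by solving one regularized system and letting one parameter tend to zero.

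Let us first recall the related literature. Weak solutions to the compressible Navier--Stokes equations were constructed by Lions \cite{lions} and, for $\gamma>\frac32$, by Feireisl, Novotn\'y and Petzeltov\'a \cite{feireisl01,fnp}. Their construction has three levels: a Galerkin method, a diffusion in the continuity equation and an artificial pressure. Schemes without the diffusion are studied in \cite{cmp,cmz}. They have several parameters as well, and so do the constructions in the recent preprints \cite{hpz,liuzhang}, which treat smaller $\gamma$ for a fluid without bodies. Feireisl \cite{feireisl03} included rigid bodies by means of a fourth level, on which the viscosity tends to infinity in the solid region, as in \cite{sst}. A moving insulator in a conducting fluid was treated in \cite{bnss} for incompressible flow and in \cite{scherz} for compressible flow, see also \cite{thesis,scherzschl}. We know of no proof in the compressible case with a different strategy.

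The specific difficulty of the problem is that the test functions of the induction equation must be curl-free in the unknown solid region. In \cite{scherz} it is overcome by a fifth level, on which the induction equation is discretized in time. The discretization destroys a cancellation in the energy balance, and further regularizing terms are added to make up for this. Our proof rests on two observations.

The first is that insulation can be penalized just like rigidity: we add the same large coefficient to the viscosity and to the magnetic resistivity in the solid region. All test functions then belong to fixed spaces, and the energy balance is exact. For fixed regions, a penalization of the transport coefficients in magnetohydrodynamics was used by B\v{r}ezina and Feireisl \cite{brezina}. We move the approximate bodies rigidly from the outset, in the spirit of \cite{bcm}. We also mollify the transport velocity and the pressure, as in \cite{cmp}, so that the approximate system can be solved by one fixed point argument.

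The second observation is that the diffusion in the continuity equation can be removed at the same time, with the physical pressure. Classically one tests the momentum equation by $\nabla\Delta^{-1}\zeta(\rho)$ for a bounded function $\zeta$. In the presence of diffusion this pairs the term $\e\zeta''(\rho)|\nabla\rho|^2$, which is controlled only in $L^1$, with the unbounded function $\Delta^{-1}\dv(\rho u)$. We start instead from the transport equation which the latter function satisfies (cf.\ \cite{lions}), and truncate it. This yields both the equi-integrability of the pressure and the effective viscous flux identity of Lions. Truncation is a well-known way of handling $L^1$-terms, cf.\ \cite{boccardomurat,cdm}, but we have not seen it put to this use. The last step, from the flux identity to the strong convergence of the density, is Feireisl's argument \cite{feireisl01}. We carry it out in full, since the diffusion leaves an additional measure in the equations.

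The article is organized as follows. The model is recalled in Section \ref{model} and the theorem is stated in Section \ref{variational}. The approximate system is introduced in Section \ref{approx} and solved in Section \ref{existence}. Sections \ref{limit} and \ref{pressure} contain the limit passage. Two standard lemmas are proved in the appendix.

\subsection{Model}\label{model}

In a bounded domain $\Omega\subset\R^3$, the bodies occupy open sets $S^1(t),\dots,S^m(t)$ with union $S(t)$. In the remaining part of $\Omega$ the density $\rho$, the velocity $u$ and the magnetic induction $B$ satisfy
\begin{gather*}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)=\dv\big(2\nu\D(u)+\lambda\dv u\,\mathrm{Id}\big)+\rho g+\frac1\mu\curl B\times B,\\
\partial_tB+\curl E=0,\qquad E=\frac1{\sigma\mu}\curl B-u\times B-\frac1\sigma J,\qquad \dv B=0.
\end{gather*}
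Here $p(\rho)=a\rho^\gamma$, $\D(u)$ is the symmetric part of $\nabla u$, and $g$ and $J$ are given. Each body moves rigidly under the action of $g$ and of the fluid stress. Inside it, the expression for $E$ is replaced by $\curl B=0$ and $\dv E=0$. The fields $u$, $B$ and the tangential part of $E$ do not jump across $\partial S(t)$, and $u$, $B\cdot\mathrm n$, $E\times\mathrm n$ vanish on $\partial\Omega$. We refer to \cite[Section 1]{scherz} for the physical background.

\section{Variational formulation and main result}\label{variational}

\subsection{Notation}

Let $T>0$ and $Q:=(0,T)\times\Omega$. Functions on $\Omega$, such as $\rho$, $u$, $B$ and $\curl B$, are extended by zero. The initial positions $S_0^i\subset\Omega$ of the bodies satisfy
\begin{equation}\label{bodies}
S_0^i\ \text{is non-empty, open and connected},\qquad |\partial S_0^i|=0,\qquad \overline{S_0^i}\cap\overline{S_0^j}=\emptyset\quad(i\ne j),
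\end{equation}
and $S_0$ is their union. Given isometries $X^i(t;\cdot)$ of $\R^3$ which depend continuously on $t$, we put $S^i(t):=X^i(t;S_0^i)$ and define the open sets
\[
Q^s:=\{(t,x)\in Q:\ x\in S(t)\},\qquad Q^f:=\{(t,x)\in Q:\ x\notin\overline{S(t)}\}.
\]
Their union has full measure in $Q$. A field $u$ is \emph{compatible} with $\{S_0^i,X^i\}_{i=1}^m$ if there are rigid velocity fields $u^{s^i}(t,\cdot)$ such that $u(t)=u^{s^i}(t)$ a.e.\ in $S^i(t)$ for a.a.\ $t$, and $X^i$ is the Carath\'eodory flow of $u^{s^i}$ with $X^i(0;x)=x$. The test function spaces are
\[
T(S):=\{\phi\in\mathcal D(Q):\ \D(\phi)=0\text{ near }\overline{Q^s}\},\qquad
Y(S):=\{b\in\mathcal D(Q):\ \curl b=0\text{ near }\overline{Q^s}\}.
\]
For such $\phi$ and $b$, the supports of $\D(\phi)$ and $\curl b$ are compact subsets of $Q^f$.

\subsection{Weak solutions}

The coefficients and the data are subject to the conditions
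\begin{equation}\label{data}
\begin{gathered}
\nu,a,\sigma,\mu>0,\qquad \nu+\lambda\ge0,\qquad \gamma>\tfrac32,\qquad g,J\in L^\infty(Q),\\
0\le\rho_0\in L^\gamma(\Omega),\qquad (\rho u)_0\in L^1(\Omega),\qquad (\rho u)_0=0\ \text{on }\{\rho_0=0\},\qquad \frac{|(\rho u)_0|^2}{\rho_0}\in L^1(\Omega),\\
B_0\in L^2(\Omega),\qquad \dv B_0=0,\qquad B_0\cdot\mathrm n|_{\partial\Omega}=0.
\end{gathered}
\end{equation}

\begin{definition}[{\cite[Definition 2.1]{scherz}}]\label{def}
A weak solution consists of isometries $X^i(t;\cdot)$ and functions
\begin{gather*}
0\le\rho\in L^\infty(0,T;L^\gamma(\Omega))\cap C([0,T];L^1(\Omega)),\qquad u\in L^2(0,T;H^1_0(\Omega)),\\
B\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))
\end{gather*}
with the following properties.
\begin{itemize}
\item[(i)] The field $u$ is compatible with $\{S_0^i,X^i\}_{i=1}^m$. Moreover $\D(u)=0$ and $\curl B=0$ in $Q^s$, $\dv B=0$ in $Q$, and $B\cdot\mathrm n=0$ on $\partial\Omega$.
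\item[(ii)] In $\mathcal D'((0,T)\times\R^3)$ we have $\partial_t\rho+\dv(\rho u)=0$ and
\begin{equation}\label{renorm}
\partial_t\zeta(\rho)+\dv(\zeta(\rho)u)+\big(\zeta'(\rho)\rho-\zeta(\rho)\big)\dv u=0
\end{equation}
for every $\zeta\in C^1([0,\infty))$ such that $\zeta(\rho)$, $\zeta(\rho)u$ and $(\zeta'(\rho)\rho-\zeta(\rho))\dv u$ are locally integrable.
\item[(iii)] For all $\phi\in T(S)$ and $b\in Y(S)$,
\begin{align}
-\int_Q\rho u\cdot\partial_t\phi&=\int_Q(\rho u\otimes u):\D(\phi)+a\rho^\gamma\dv\phi-2\nu\D(u):\D(\phi)-\lambda\dv u\dv\phi\nonumber\\
&\qquad+\rho g\cdot\phi+\frac1\mu(\curl B\times B)\cdot\phi,\label{momentum}\\
-\int_QB\cdot\partial_tb&=\int_Q\Big(-\frac1{\sigma\mu}\curl B+u\times B+\frac1\sigma J\Big)\cdot\curl b.\label{induction}
\end{align}
\item[(iv)] We have $\rho(0)=\rho_0$. If $\phi,b\in\mathcal D(\Omega)$ satisfy $\D(\phi)=0$ and $\curl b=0$ near $\overline{S_0}$, then, as $t\to0+$,
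\[
\int_\Omega(\rho u)(t)\cdot\phi\to\int_\Omega(\rho u)_0\cdot\phi,\qquad \int_\Omega B(t)\cdot b\to\int_\Omega B_0\cdot b.
\]
\end{itemize}
\end{definition}

As $u$ and $B$ are defined for almost all times, a null set of times is disregarded in (iv). In \cite{scherz}, equation \eqref{renorm} is required for $|\zeta'(r)|\le cr^{\lambda_1}$, $r\ge1$, with no upper bound on $\lambda_1$. Condition (ii) covers every such $\zeta$ for which the equation has a meaning.

\subsection{Main result}

\begin{theorem}\label{main}
Let $T>0$, let $\Omega\subset\R^3$ be a bounded domain of class $C^{1,1}$ and assume \eqref{bodies} and \eqref{data}. Then there exists a weak solution in the sense of Definition \ref{def} such that, for almost all $t\in[0,T]$,
\begin{align}
&\int_\Omega\Big(\frac12\rho|u|^2+\frac a{\gamma-1}\rho^\gamma+\frac1{2\mu}|B|^2\Big)(t)+\int_0^t\!\!\int_\Omega2\nu|\D(u)|^2+\lambda|\dv u|^2+\frac1{\sigma\mu^2}|\curl B|^2\nonumber\\
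&\qquad\le\int_\Omega\frac{|(\rho u)_0|^2}{2\rho_0}+\frac a{\gamma-1}\rho_0^\gamma+\frac1{2\mu}|B_0|^2+\int_0^t\!\!\int_\Omega\rho g\cdot u+\frac1{\sigma\mu}J\cdot\curl B.\label{energy}
\end{align}
\end{theorem}

This contains \cite[Theorem 2.1]{scherz}, where in addition $\Omega$ is simply connected and $\Omega$ and the $S_0^i$ are of class $C^2$. (That class is printed as $C^2\cup C^{0,1}$ in the theorem and as $C^2\cap C^{0,1}$ in the appendix of \cite{scherz}, and the proof given there uses the $C^2$-regularity.) If $\Omega$ is merely Lipschitz, our proof gives the same conclusion, except that the $H^1$-regularity of $B$ is then local in $\Omega$.

\section{Approximate system}\label{approx}

Choose $R$ with $\overline\Omega\subset\{|x|<R-1\}$. The approximate density will be defined on the torus $\Tor:=\R^3/(4R\mathbb Z)^3$, so that it needs no boundary condition. Functions supported in $\{|x|\le R\}$ are regarded as functions on $\R^3$ or on $\Tor$, as convenient. We put $\tQ:=(0,T)\times\Tor$, write $\iint$ for integrals over $\tQ$ and abbreviate $L^r(0,T;L^s(\Tor))$ by $L^rL^s$, and similarly for other spaces. Let $\omega_\delta$ be a standard even, non-negative mollifier in $x$ of radius $\delta$. For the approximation parameter $\e\in(0,1)$ we write
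\[
[f]_\delta:=f*\omega_\delta,\qquad [f]:=[f]_\e.
\]

To move the bodies, fix points $x^i$ and $\delta_0>0$ with $\{|x-x^i|\le\delta_0\}\subset S_0^i$. To $v\in L^2(\R^3)$ and $h\in\R^3$ we associate the rigid velocity field
\[
(\Lambda_hv)(x):=[v]_{\delta_0}(h)+\tfrac12\curl[v]_{\delta_0}(h)\times(x-h).
\]
If $v$ agrees with a rigid field on the ball $\{|x-h|<\delta_0\}$, then $\Lambda_hv$ is that field.

Let $V:=H^1_0(\Omega)\times H(\curl;\Omega)$, where $H(\curl;\Omega):=\{b\in L^2(\Omega):\curl b\in L^2(\Omega)\}$, and let
\[
W:=L^2(0,T;V)\cap H^1(0,T;V^*)\subset C([0,T];L^2(\Omega)).
\]
We look for isometries $X^i(t;\cdot)$, a density $0<\rho\in C([0,T];C^2(\Tor))\cap C^1([0,T];C(\Tor))$ and $(u,B)\in W$ such that
\begin{gather}
\frac d{dt}X^i(t;x)=\big(\Lambda_{X^i(t;x^i)}v(t)\big)\big(X^i(t;x)\big),\qquad H(t,x):=\sum_{i=1}^m\operatorname{dist}\big(x,\R^3\setminus X^i(t;S_0^i)\big),\label{aX}\\
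\partial_t\rho+\dv w=0\quad\text{in }\tQ,\qquad w:=\rho v-\e\nabla\rho,\label{arho}
\end{gather}
and, for almost all $t$ and all $(\phi,b)\in V$,
\begin{align}
\langle\partial_tu,\rho\phi\rangle+\int_\Omega(w\cdot\nabla)u\cdot\phi&=\int_\Omega[p(\rho)]\dv\phi-\nu\nabla u:\nabla\phi-(\nu+\lambda)\dv u\dv\phi\nonumber\\
&\qquad-\frac H\e\D(u):\D(\phi)+\rho g\cdot\phi+\frac1\mu(\curl B\times\beta)\cdot\phi,\label{au}\\
\langle\partial_tB,b\rangle&=\int_\Omega\Big(-\frac1{\sigma\mu}\curl B-\frac H\e\curl B+u\times\beta+\frac1\sigma J\Big)\cdot\curl b.\label{aB}
\end{align}
The system is closed by
\begin{equation}\label{close}
v=[u],\qquad\beta=[B],
\end{equation}
and by the initial conditions
\begin{equation}\label{ainit}
X^i(0;x)=x,\qquad\rho(0)=\rho_{0,\e}:=[\rho_0]+\e,\qquad u(0)=\frac{(\rho u)_0}{\sqrt{\rho_0\rho_{0,\e}}},\qquad B(0)=B_0,
\end{equation}
with $u(0):=0$ where $\rho_0=0$. Thus $\rho(0)|u(0)|^2=|(\rho u)_0|^2/\rho_0$. As $\e\to0$, we have $\rho_{0,\e}\to\rho_0$ in $L^\gamma$ and $\rho(0)u(0)\to(\rho u)_0$ in $L^1$.

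By \eqref{arho}, the left-hand side of \eqref{au} equals
\begin{equation}\label{conservative}
\frac d{dt}\int_\Omega\rho u\cdot\phi-\int_\Omega(u\otimes w):\nabla\phi,
\end{equation}
where $(u\otimes w):\nabla\phi=u_iw_k\partial_k\phi_i$. For $\phi=u(t)$ it equals $\frac12\frac d{dt}\int_\Omega\rho|u|^2$. On $H_0^1(\Omega)$, the two terms with constant viscosities in \eqref{au} define the same bilinear form as those in \eqref{momentum}.

\section{Existence of the approximate solution}\label{existence}

\begin{proposition}\label{prop}
For each $\e\in(0,1)$ the problem \eqref{aX}--\eqref{ainit} has a solution. It satisfies $\dv B=0$, $B\cdot\mathrm n|_{\partial\Omega}=0$ and the energy identity \eqref{aenergy} below with $\theta=1$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the Banach space of pairs of vector fields $(v,\beta)\in C([0,T];C^2(\R^3))$ which vanish for $|x|\ge R$. Given $(v,\beta)\in\mathcal E$, we solve \eqref{aX}--\eqref{aB} and \eqref{ainit} and put $\mathcal T(v,\beta):=([u],[B])$. By Schaefer's theorem \cite[Section 9.2.2]{evans}, $\mathcal T$ has a fixed point if it is continuous and compact and if the solutions of $(v,\beta)=\theta\mathcal T(v,\beta)$, $0<\theta\le1$, form a bounded set.

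\emph{Step 1: The map $\mathcal T$.} The solution of \eqref{aX} is $X^i(t;x)=h^i(t)+O^i(t)(x-x^i)$, where
\begin{equation}\label{ode}
\dot h^i=[v]_{\delta_0}(t,h^i),\qquad\dot O^iy=\tfrac12\curl[v]_{\delta_0}(t,h^i)\times O^iy,\qquad h^i(0)=x^i,\quad O^i(0)=\mathrm{Id}.
\end{equation}
The first equation is globally Lipschitz and the second is linear and skew-symmetric. Hence $X^i(t;\cdot)$ is an isometry, and $H\in L^\infty(Q)$ depends continuously on $v$.

The gradient of the heat kernel has $L^1$-norm $O(t^{-1/2})$. Therefore Duhamel's formula and the contraction principle give a unique solution $\rho\in C([0,T];C^2(\Tor))$ of the linear equation \eqref{arho}. It depends continuously on $v$ and is bounded for bounded $v$. Its integral is conserved, $\partial_t\rho$ is continuous, and the maximum principle gives
\begin{equation}\label{lower}
\rho\ge\e\exp\Big(-\int_0^T\|\dv v\|_{L^\infty}\,dt\Big).
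\end{equation}

After $\phi$ is replaced by $\phi/\rho$, the equations \eqref{au}, \eqref{aB} form a linear problem $\partial_tz+A(t)z=f(t)$ for $z=(u,B)$, with $f\in L^\infty(0,T;V^*)$. The operators $A(t):V\to V^*$ are uniformly bounded and satisfy
\[
\langle A(t)z,z\rangle\ge c\|z\|_V^2-C\|z\|_{L^2}^2,
\]
because $H\ge0$, $\nu+\lambda\ge0$, and all terms outside the principal part contain at most one derivative of $z$. Under these conditions the theorem of J.-L.~Lions \cite[Chapter 3]{lionsmagenes} gives a unique solution $z\in W$, whose norm is controlled by these bounds and the data. The bounds are uniform on bounded subsets of $\mathcal E$. Moreover $A$ and $f$ depend continuously on $(v,\beta)$, uniformly in $t$, and so $z\in W$ does too. Thus $\mathcal T$ is continuous.

A bounded subset of $W$ is uniformly bounded in $L^2(\Omega)$ and equicontinuous in time with respect to the weak topology. Since mollification is a compact operator from $L^2(\Omega)$ to $C^2$, the Arzel\`a--Ascoli theorem shows that $\mathcal T$ is compact.

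\emph{Step 2: Energy identity.} Let $(v,\beta)=\theta([u],[B])$. We test \eqref{au} by $\theta u$, \eqref{aB} by $\theta B/\mu$ and \eqref{arho} by $\frac{a\gamma}{\gamma-1}\rho^{\gamma-1}$. Since
\[
\theta\int_\Omega[p(\rho)]\dv u=\int_{\Tor}p(\rho)\dv v,\qquad(\curl B\times\beta)\cdot u+(u\times\beta)\cdot\curl B=0,
\]
all coupling terms cancel in the sum, and we obtain
\begin{align}
&\frac d{dt}\int_{\Tor}\Big(\frac\theta2\rho|u|^2+\frac a{\gamma-1}\rho^\gamma+\frac\theta{2\mu}|B|^2\Big)+\theta\int_\Omega\nu|\nabla u|^2+(\nu+\lambda)|\dv u|^2+\frac1{\sigma\mu^2}|\curl B|^2\nonumber\\
&\quad+\theta\int_\Omega\frac H\e\Big(|\D(u)|^2+\frac1\mu|\curl B|^2\Big)+\e a\gamma\int_{\Tor}\rho^{\gamma-2}|\nabla\rho|^2=\theta\int_\Omega\rho g\cdot u+\frac1{\sigma\mu}J\cdot\curl B.\label{aenergy}
\end{align}
We use $\rho g\cdot u\le\rho|u|^2+c\rho$, the conservation of mass and Young's inequality for the term with $J$. Gronwall's lemma then bounds the energy and the time integrals of the dissipative terms, independently of $\theta$ and $\e$. For fixed $\e$ it follows that $v=\theta[u]$ is bounded in $L^2(0,T;C^1)$, so $\rho$ is bounded from below by \eqref{lower}. Hence $\theta u$ and $\theta B$ are bounded in $C([0,T];L^2(\Omega))$, and $(v,\beta)$ is bounded in $\mathcal E$. This gives the fixed point.

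Finally, the choice $b=\nabla\chi$, $\chi\in H^1(\Omega)$, in \eqref{aB} gives $\int_\Omega B(t)\cdot\nabla\chi=\int_\Omega B_0\cdot\nabla\chi=0$. This means that $\dv B=0$ and $B\cdot\mathrm n|_{\partial\Omega}=0$.
\end{proof}

\section{Limit passage in the penalization}\label{limit}

From now on the approximate solutions carry an index $\e$, and $p_\e:=p(\rho_\e)$. The parameter runs through a sequence tending to zero, from which we extract subsequences without relabelling. Constants $c$ do not depend on $\e$. Put
\[
q:=\frac{2\gamma}{\gamma+1}\in\Big(\frac65,2\Big).
\]
The conjugate exponent satisfies $q'<6$, and we fix $s\in(q',6)$.

\subsection{Uniform bounds}

On a bounded domain of class $C^{1,1}$, every $B\in H(\curl;\Omega)$ with $\dv B=0$ and $B\cdot\mathrm n|_{\partial\Omega}=0$ satisfies $\|B\|_{H^1}\le c(\|B\|_{L^2}+\|\curl B\|_{L^2})$, see \cite[Theorem 2.9]{abdg}. Therefore \eqref{aenergy} and H\"older's inequality give
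\begin{gather}
\|\rho_\e\|_{L^\infty L^\gamma}+\|\sqrt{\rho_\e}u_\e\|_{L^\infty L^2}+\|\rho_\e u_\e\|_{L^\infty L^q}+\|u_\e\|_{L^2H^1}+\|B_\e\|_{L^\infty L^2\cap L^2(0,T;H^1(\Omega))}\le c,\label{b1}\\
\e\iint\rho_\e^{\gamma-2}|\nabla\rho_\e|^2+\frac1\e\int_QH_\e\big(|\D(u_\e)|^2+|\curl B_\e|^2\big)\le c.\label{b2}
\end{gather}
Let $\rho$, $u$, $B$ be weak-$*$ limits of $\rho_\e$, $u_\e$, $B_\e$ in these spaces. The limit $B$ inherits the conditions $\dv B=0$ and $B\cdot\mathrm n|_{\partial\Omega}=0$. The fields $v_\e=[u_\e]$ are bounded in $L^2H^1$, and $v_\e-u_\e\to0$ in $L^2L^s$.

Multiplying \eqref{arho} by $\zeta'(\rho_\e)$, where $\zeta\in C^2((0,\infty))$, we get
\begin{equation}\label{aren}
\partial_t\zeta(\rho_\e)+\dv\big(\zeta(\rho_\e)v_\e-\e\nabla\zeta(\rho_\e)\big)=f^\zeta_\e:=\big(\zeta(\rho_\e)-\rho_\e\zeta'(\rho_\e)\big)\dv v_\e-\e\zeta''(\rho_\e)|\nabla\rho_\e|^2.
\end{equation}
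For $\zeta(r)=e^{-r}$, integration over $\tQ$ gives $\e\iint e^{-\rho_\e}|\nabla\rho_\e|^2\le c$. Together with \eqref{b2} and $\gamma>\frac32$ this yields
\begin{equation}\label{b3}
\e\iint(1+\rho_\e)^{-1/2}|\nabla\rho_\e|^2\le c.
\end{equation}
As $(1+\rho_\e)^{1/4}$ is bounded in $L^\infty L^6$, we conclude that
\begin{equation}\label{err1}
\e\nabla\rho_\e\to0\quad\text{in }L^2L^{3/2},\qquad\e u_\e\otimes\nabla\rho_\e\to0\quad\text{in }L^1L^{6/5}.
\end{equation}
Next, $|\nabla p_\e|=a\gamma\rho_\e^{\gamma/2}\cdot\rho_\e^{\gamma/2-1}|\nabla\rho_\e|$ has norm $O(\e^{-1/2})$ in $L^1(\tQ)$, while we mollify at the much smaller scale $\e$. Hence
\begin{equation}\label{err2}
|[p_\e]-p_\e|\le e_\e:=\int\omega_\e(y)\,|p_\e(t,x-y)-p_\e(t,x)|\,dy,\qquad\|e_\e\|_{L^1(\tQ)}\le c\sqrt\e.
\end{equation}

\subsection{Rigid bodies}

By \eqref{ode} and \eqref{b1}, $h^i_\e$ and $O^i_\e$ are bounded in $H^1(0,T)$. So they converge uniformly to limits $h^i$ and $O^i$, which define isometries $X^i(t;\cdot)$ and sets $S^i(t)$, $Q^s$, $Q^f$. Since
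\[
[v_\e]_{\delta_0}(t,h^i_\e(t))=\int v_\e(t,y)\,\omega_{\delta_0}(h^i_\e(t)-y)\,dy
\]
and the kernels converge uniformly together with their gradients, we can pass to the limit in \eqref{ode}. Thus $X^i$ is the Carath\'eodory flow of the rigid field $u^{s^i}(t):=\Lambda_{h^i(t)}u(t)$.

The functions $H_\e$ converge uniformly to a continuous function which is positive in $Q^s$. By \eqref{b2},
\begin{equation}\label{solid}
\D(u_\e)\to0,\qquad\curl B_\e\to0\qquad\text{in }L^2_{\rm loc}(Q^s),
\end{equation}
so $\D(u)=0$ and $\curl B=0$ in $Q^s$. As $\D(u)$ also vanishes almost everywhere outside $\Omega$, the field $u(t)$ is rigid on the connected open set $S^i(t)$ for a.a.\ $t$. This set contains the ball of radius $\delta_0$ around $h^i(t)$, so $u(t)=u^{s^i}(t)$ there. This proves Definition \ref{def}(i). (It also shows that the bodies stay in $\Omega$: a body is at rest as long as it meets the exterior of $\Omega$, so it cannot get there.)

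We record two further facts. By the uniform convergence of $X^i_\e$,
\begin{equation}\label{fluid}
H_\e=0\quad\text{on any given compact subset of }Q^f\text{ for small }\e.
\end{equation}
Moreover $\dv v_\e=[\dv u_\e]$ is bounded in $L^2(\tQ)$, and it tends to zero in $L^2$ on compact subsets of $Q^s$ and of $(0,T)\times(\Tor\setminus\overline\Omega)$. These two open sets cover $\tQ\setminus Q^f$ up to a null set. Hence
\begin{equation}\label{outside}
\dv v_\e\to0=\dv u\quad\text{in }L^1(\tQ\setminus Q^f).
\end{equation}

\subsection{Continuity equation and convective term}

We call a sequence $z_\e$ \emph{spatially compact} in $L^1L^r$ if $\sup_\e\|z_\e-[z_\e]_\delta\|_{L^1L^r}\to0$ as $\delta\to0$. This holds for $r<6$ if $z_\e$ is bounded in $L^2H^1$. By Lemma \ref{product} in the appendix, one can pass to the limit in the product of such a sequence with a sequence which satisfies an evolution equation.

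Applied to $\rho_\e$, which solves \eqref{arho}, the lemma shows that $\rho_\e v_\e$ and $\rho_\e u_\e$ converge to $\rho u$ in distributions. In particular $\rho_\e u_\e\overset*\rightharpoonup\rho u$ in $L^\infty L^q$. With \eqref{err1} we get $\partial_t\rho+\dv(\rho u)=0$ in $\mathcal D'(\tQ)$. As $w_\e$ is bounded in $L^2L^1$, the convergence of $\rho_\e$ takes place in $C_{\rm weak}([0,T];L^\gamma)$, and $\rho(0)=\rho_0$. Outside $\overline\Omega$ we have $u=0$ and $\rho_0=0$, so $\rho=0$ there. Consequently it makes no difference whether the continuity equation and \eqref{renorm} are read on $\Tor$ or on $\R^3$.

Let $\psi\in\mathcal D(Q^f)$. By \eqref{au}, \eqref{conservative} and \eqref{fluid}, Lemma \ref{product} also applies to $\psi\rho_\e u_\e$ with $r=q$. Using \eqref{err1} and $v_\e-u_\e\to0$ in $L^2L^s$, we find
\begin{equation}\label{convective}
\rho_\e u_\e\otimes u_\e\to\rho u\otimes u\quad\text{in }\mathcal D'(Q^f),\qquad u_\e\otimes w_\e-\rho_\e u_\e\otimes u_\e\to0\quad\text{in }L^1(Q).
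\end{equation}

\subsection{Induction equation}

By \eqref{aB} and \eqref{fluid}, Lemma \ref{product} applies with $r=2$ and both factors equal to a component of $\psi B_\e$. Hence $B_\e\to B$, and also $[B_\e]\to B$, strongly in $L^2_{\rm loc}(Q^f)$. For $b\in Y(S)$ the support of $\curl b$ is compact in $Q^f$. So the penalization term in \eqref{aB} vanishes for small $\e$, and the limit passage gives \eqref{induction}.

By interpolation, $B_\e$ and $[B_\e]$ are bounded in $L^{10/3}(Q)$, so the Lorentz force is bounded in $L^{5/4}(Q)$. Its weak limit is identified in $Q^f$ by the strong convergence of $[B_\e]$, and in $Q^s$ by \eqref{solid}:
\begin{equation}\label{lorentz}
\curl B_\e\times[B_\e]\rightharpoonup\curl B\times B\quad\text{in }L^{5/4}(Q).
\end{equation}

\section{Limit passage in the pressure}\label{pressure}

So far we only know that $p_\e$ is bounded in $L^\infty L^1$. We have to exclude concentrations and oscillations.

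\subsection{The potential of the momentum}

Let $\langle f\rangle$ be the mean of $f$ over $\Tor$, and let $\Delta^{-1}f$ be the mean-free solution $z$ of $\Delta z=f-\langle f\rangle$. We use that $\Delta^{-1}:L^r\to W^{2,r}$ is bounded for $1<r<\infty$, and that $\nabla\Delta^{-1}$ is a convolution with a kernel of size $O(|x|^{-2})$, which belongs to $L^{5/4}$. Fix $\psi\in\mathcal D(Q^f)$ with $0\le\psi\le1$, take $\e$ so small that $H_\e=0$ near its support, and put
\[
\kappa:=2\nu+\lambda>0,\qquad D_\e:=\partial_t+v_\e\cdot\nabla,\qquad\Pi_\e:=\Delta^{-1}\dv(\psi\rho_\e u_\e).
\]
The functions $\Pi_\e$ vanish near $t=0$ and $t=T$. They are bounded in $L^\infty W^{1,q}$, and hence in $L^\infty L^{q^*}$ with $q^*=\frac{3q}{3-q}>2$.

\begin{lemma}\label{potential}
We have $\Pi_\e\in W^{1,1}(\tQ)$ and
\begin{equation}\label{key}
D_\e\Pi_\e+\psi(p_\e-\kappa\dv u_\e)=C_\e,
\end{equation}
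where the sequence $C_\e$ is bounded, equi-integrable and spatially compact in $L^1(\tQ)$.
\end{lemma}

\begin{proof}
Put $G_\e:=[p_\e]-\kappa\dv u_\e$. Since $-\Delta=\curl\curl-\nabla\dv$, multiplication of the momentum equation \eqref{au}, \eqref{conservative} by $\psi$ gives, in $\mathcal D'(\tQ)$,
\begin{gather*}
\partial_t(\psi\rho_\e u_\e)+\dv(\psi u_\e\otimes w_\e)+\nabla(\psi G_\e)+\nu\curl(\psi\curl u_\e)=F_\e,\\
F_\e:=\rho_\e u_\e\partial_t\psi+(w_\e\cdot\nabla\psi)u_\e+G_\e\nabla\psi+\nu\nabla\psi\times\curl u_\e+\psi\Big(\rho_\e g+\frac1\mu\curl B_\e\times[B_\e]\Big).
\end{gather*}
Applying $\Delta^{-1}\dv$, we obtain \eqref{key} with
\begin{gather*}
C_\e=\Gamma(v_\e,\psi\rho_\e u_\e)+\Delta^{-1}\dv F_\e+\langle\psi G_\e\rangle+\e\Delta^{-1}\dv\dv(\psi u_\e\otimes\nabla\rho_\e)+\psi(p_\e-[p_\e]),\\
\Gamma(v,U):=v_k\mathcal R_{ik}U_i-\mathcal R_{ik}(v_kU_i),\qquad\mathcal R_{ik}:=\partial_i\partial_k\Delta^{-1},
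\end{gather*}
where we sum over $i$ and $k$.

A sequence which tends to zero in $L^1(\tQ)$ has all the asserted properties. By \eqref{err1} and \eqref{err2}, this disposes of the last two terms of $C_\e$ and of the part of $F_\e$ containing $\e\nabla\rho_\e$. The rest of $F_\e$ is bounded in $L^2L^1$. Its convolution with a fixed kernel in $L^{5/4}$ is bounded in $L^2L^{5/4}$ and spatially compact. The mean $\langle\psi G_\e\rangle$ is bounded in $L^2(0,T)$ and does not depend on $x$.

For the commutator we have, with $\frac1r=\frac1s+\frac1q<1$,
\begin{equation}\label{comm}
\|\Gamma(v,U)\|_{L^r}\le c\|v\|_{L^s}\|U\|_{L^q},\qquad\|\Gamma(v,U)\|_{W^{1,q}}\le c\|v\|_{C^3}\|U\|_{L^q}.
\end{equation}
The first bound follows from H\"older's inequality. For the second put $z_i:=\Delta^{-1}U_i\in W^{2,q}$. Expanding $\Delta(v_kz_i)$ and applying $\mathcal R_{ik}$, we get
\[
\Gamma(v,U)=\big(v_k\partial_i\partial_kz_i-\partial_i\partial_k(v_kz_i)\big)+\mathcal R_{ik}\big(2\nabla v_k\cdot\nabla z_i+z_i\Delta v_k-v_k\langle U_i\rangle\big),
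\]
and both brackets contain at most one derivative of $z_i$.

By \eqref{comm}, $\Gamma(v_\e,\psi\rho_\e u_\e)$ is bounded in $L^2L^r$, hence equi-integrable. Split $v_\e=[v_\e]_\eta+(v_\e-[v_\e]_\eta)$. The contribution of the second part is small in $L^2L^r$ for small $\eta$, uniformly in $\e$. For fixed $\eta$, that of the first part is bounded in $L^2W^{1,q}$. This gives the spatial compactness. Finally, \eqref{key} shows that $\partial_t\Pi_\e\in L^1(\tQ)$.
\end{proof}

We will multiply \eqref{key} by functions of the density. Let $\mathcal Z$ be the set of all $\zeta\in C^2([0,\infty))$ which are constant for large arguments, and put $\zeta_\e:=[\zeta(\rho_\e)]$ for $\zeta\in\mathcal Z$. By \eqref{b3}, $f_\e^\zeta$ is bounded in $L^1(\tQ)$ and $\|\nabla\zeta(\rho_\e)\|_{L^2(\tQ)}\le c\e^{-1/2}$. In particular,
\begin{equation}\label{err3}
\zeta_\e-\zeta(\rho_\e)\to0,\qquad\e\nabla\zeta_\e\to0\qquad\text{in }L^2(\tQ).
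\end{equation}

\begin{lemma}\label{transport}
Let $\zeta\in\mathcal Z$. Let $z_\e\in W^{1,1}(\tQ)$ vanish near $t=0$ and $t=T$, be bounded in $L^\infty W^{1,q}$ and satisfy $|z_\e|\le M$. Then
\[
\limsup_{\e\to0}\Big|\iint\zeta_\e D_\e z_\e\Big|\le M\limsup_{\e\to0}\|f^\zeta_\e\|_{L^1(\tQ)}.
\]
\end{lemma}

\begin{proof}
Mollification of \eqref{aren} gives
\begin{equation}\label{mollified}
\partial_t\zeta_\e+\dv(\zeta_\e v_\e+r_\e)=[f_\e^\zeta],\qquad r_\e:=[\zeta(\rho_\e)v_\e]-\zeta_\e v_\e-\e\nabla\zeta_\e.
\end{equation}
We have $|[\zeta(\rho_\e)v_\e]-\zeta_\e v_\e|\le c\int\omega_\e(y)|v_\e(x-y)-v_\e(x)|\,dy$, which is $O(\e)$ in $L^2(\tQ)$ and bounded in $L^2L^6$. The term $\e\nabla\zeta_\e$ is bounded in $L^\infty(\tQ)$, because $\e\|\nabla\omega_\e\|_{L^1}=c$, and it tends to zero in $L^2(\tQ)$. As $q'<6$, interpolation gives $r_\e\to0$ in $L^2L^{q'}$. Testing \eqref{mollified} by $z_\e$ we obtain
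\[
\iint\zeta_\e D_\e z_\e=-\iint[f^\zeta_\e]z_\e-\iint r_\e\cdot\nabla z_\e,
\]
and the last integral tends to zero.
\end{proof}

The bound $|z_\e|\le M$ will be produced by the truncation $\tau_M(z):=\max\{-M,\min\{z,M\}\}$. It satisfies $D_\e\tau_M(z)=\mathbf 1_{\{|z|\le M\}}D_\e z$ for $z\in W^{1,1}(\tQ)$.

\subsection{Equi-integrability of the pressure}

\begin{lemma}\label{equi}
The sequence $p_\e$ is equi-integrable on compact subsets of $Q^f$.
\end{lemma}

\begin{proof}
We write \eqref{key} as $\psi p_\e=d_\e-D_\e\Pi_\e$, where $d_\e:=C_\e+\kappa\psi\dv u_\e$ is equi-integrable. Let $\eta>0$. Integration over $\{|\Pi_\e|>M\}$ gives
\[
\iint_{\{|\Pi_\e|>M\}}\psi p_\e=\iint_{\{|\Pi_\e|>M\}}d_\e+\iint\big(\Pi_\e-\tau_M(\Pi_\e)\big)\dv v_\e\le\iint_{\{|\Pi_\e|>M\}}|d_\e|+|\Pi_\e\dv v_\e|.
\]
The last integrand is equi-integrable since $q^*>2$, and $|\{|\Pi_\e|>M\}|\le c/M$. We fix $M$ such that the right-hand side is at most $\eta$ for all $\e$.

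Next let $\zeta(r):=\chi(r/k)$, $k\ge1$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. From $|\{\rho_\e\ge k\}|\le c/k$ and \eqref{b2} we get, with $c$ independent of $k$,
\[
0\le\zeta_\e\le1,\qquad\|\zeta_\e\|_{L^1(\tQ)}\le ck^{-1},\qquad\|f^\zeta_\e\|_{L^1(\tQ)}\le ck^{-1/2}+ck^{-\gamma}.
\]
Lemma \ref{transport} with $z_\e=\tau_M(\Pi_\e)$ therefore yields
\[
\limsup_{\e\to0}\iint_{\{|\Pi_\e|\le M\}}\psi p_\e\zeta_\e\le\sup_\e\iint|d_\e|\zeta_\e+cMk^{-1/2}.
\]
We fix $k$ such that this is at most $\eta$. Finally, $1-\zeta(\rho_\e)$ vanishes unless $p_\e\le p(2k)$, so
\[
p_\e(1-\zeta_\e)=\int\omega_\e(y)\,p_\e(t,x)\big(1-\zeta(\rho_\e(t,x-y))\big)\,dy\le p(2k)+e_\e,
\]
with $e_\e$ from \eqref{err2}. Altogether, for all small $\e$, the function $\psi p_\e$ is bounded by the constant $p(2k)$ plus a function of $L^1$-norm at most $3\eta$. Since $\eta$ and $\psi$ were arbitrary, the lemma follows.
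\end{proof}

\subsection{Effective viscous flux}

Fix a concave $T_1\in\mathcal Z$ with $T_1(r)=r$ on $[0,1]$ which is constant on $[2,\infty)$, and put $T_k(r):=kT_1(r/k)$ for $k\in\mathbb N$. By a diagonal argument we may assume that, for all $k$, the sequences $T_k(\rho_\e)$ and $T_k(\rho_\e)\dv v_\e$ have weak limits $\Tk$ and $\overline{T_k\dv v}$ in $L^2(\tQ)$. Likewise, by Lemma \ref{equi}, $p_\e$ and $p_\e T_k(\rho_\e)$ have weak limits $\overline p$ and $\overline{pT_k}$ in $L^1_{\rm loc}(Q^f)$. Put
\[
\Theta_k:=\overline{T_k\dv v}-\Tk\dv u.
\]
By \eqref{outside}, $\Theta_k=0$ almost everywhere outside $Q^f$.

\begin{lemma}\label{flux}
Almost everywhere in $Q^f$ we have $\overline{pT_k}-\overline p\,\Tk=\kappa\Theta_k$.
\end{lemma}

\begin{proof}
Let $\zeta:=T_k$. By \eqref{err3}, $\zeta_\e\overset*\rightharpoonup\Tk$ in $L^\infty(\tQ)$. We first show that
\begin{equation}\label{claim}
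\iint(\zeta_\e-\Tk)D_\e\Pi_\e\to0.
\end{equation}
The sequence $v_\e\cdot\nabla\Pi_\e$ is bounded in $L^2L^r$, with $r>1$ as in \eqref{comm}. So $\partial_t\Pi_\e$ is equi-integrable by \eqref{key} and Lemma \ref{equi}. For a subsequence, $\Pi_\e$ thus converges to some $\Pi\in W^{1,1}(\tQ)\cap L^\infty W^{1,q}$, weakly in $W^{1,1}(\tQ)$ and strongly in $L^1(\tQ)$. As $q^*>2$, it converges strongly in $L^2(\tQ)$ as well.

Put $z_\e:=\Pi_\e-\Pi$. Then $D_\e z_\e=\partial_tz_\e+\dv(z_\e v_\e)-z_\e\dv v_\e$ is equi-integrable and tends to zero in distributions, hence weakly in $L^1(\tQ)$. Thus $\iint\Tk D_\e z_\e\to0$. For every $\eta>0$,
\[
\Big|\iint\zeta_\e D_\e z_\e\Big|\le\Big|\iint\zeta_\e D_\e\tau_\eta(z_\e)\Big|+2k\iint_{\{|z_\e|>\eta\}}|D_\e z_\e|.
\]
The last integral tends to zero because $|\{|z_\e|>\eta\}|\to0$. By Lemma \ref{transport}, the upper limit of the other term is at most $c\eta$. Hence $\iint(\zeta_\e-\Tk)D_\e z_\e\to0$.

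By \eqref{mollified}, Lemma \ref{product} applies to $\zeta_\e$ with $r=\infty$. It gives $(\zeta_\e-\Tk)v_\e\rightharpoonup0$ in $L^2L^6$. Since $\partial_t\Pi\in L^1(\tQ)$ and $\nabla\Pi\in L^2L^{6/5}$, we get $\iint(\zeta_\e-\Tk)D_\e\Pi\to0$, and \eqref{claim} follows.

Lemmas \ref{potential} and \ref{product} also give $\iint(\zeta_\e-\Tk)C_\e\to0$, along a subsequence for which $C_\e$ converges weakly in $L^1(\tQ)$. From \eqref{key} we conclude that
\[
\iint\psi(\zeta_\e-\Tk)(p_\e-\kappa\dv u_\e)\to0.
\]
In the product with $p_\e$ we may replace $\zeta_\e$ by $T_k(\rho_\e)$, by \eqref{err3} and Lemma \ref{equi}. Moreover,
\[
\iint\psi\zeta_\e\dv u_\e=\iint T_k(\rho_\e)[\psi\dv u_\e]=\iint\psi T_k(\rho_\e)\dv v_\e+O(\e).
\]
As $\psi$ was arbitrary, the identity follows.
\end{proof}

\subsection{Strong convergence of the density}

This section follows \cite{feireisl01}. The constants $c$ do not depend on $k$.

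\medskip\noindent\emph{Step 1: Bound on the oscillations.} For $r,r'\ge0$ we have
\[
a|T_k(r)-T_k(r')|^{\gamma+1}\le(p(r)-p(r'))(T_k(r)-T_k(r')).
\]
Take $r=\rho_\e$ and $r'=\rho$. By Lemma \ref{flux}, the right-hand side converges weakly in $L^1_{\rm loc}(Q^f)$ to
\[
\kappa\Theta_k+(\overline p-p(\rho))(\Tk-T_k(\rho))\le\kappa\Theta_k,
\]
where we used that $p$ is convex and $T_k$ is concave. Hence $\Theta_k\ge0$. Since $T_k$ is bounded, we can exhaust $Q^f$ by compact sets and find that $N_k:=\limsup_{\e\to0}\|T_k(\rho_\e)-T_k(\rho)\|_{L^{\gamma+1}(Q^f)}$ satisfies
\[
aN_k^{\gamma+1}\le\kappa\int_{Q^f}\Theta_k=\kappa\lim_{\e\to0}\int_{Q^f}\big(T_k(\rho_\e)-T_k(\rho)\big)(\dv v_\e-\dv u)\le cN_k.
\]
So $N_k\le c$, and by lower semicontinuity $\|\Tk-T_k(\rho)\|_{L^{\gamma+1}(Q^f)}\le c$. By \eqref{b1}, both $\Tk$ and $T_k(\rho)$ differ from $\rho$ by at most $ck^{1-\gamma}$ in $L^\infty L^1$. The triangle inequality and interpolation give
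\begin{equation}\label{osc}
\limsup_{\e\to0}\|T_k(\rho_\e)-\Tk\|_{L^{\gamma+1}(Q^f)}\le c,\qquad\lim_{k\to\infty}\|\Tk-T_k(\rho)\|_{L^2(Q^f)}=0.
\end{equation}

\noindent\emph{Step 2: Renormalization.} We let $\e\to0$ in \eqref{mollified} with $\zeta=T_k$ and obtain
\[
\partial_t\Tk+\dv(\Tk u)=f_k+\mathfrak m_k.
\]
Here $f_k$ is a weak $L^2$-limit of $(T_k(\rho_\e)-\rho_\e T_k'(\rho_\e))\dv v_\e$, which vanishes outside $Q^f$ by \eqref{outside}. The measure $\mathfrak m_k$ is a weak-$*$ limit of $-\e T_k''(\rho_\e)|\nabla\rho_\e|^2$. Its total variation is at most $ck^{1-\gamma}$ by \eqref{b2}, since $|T_k''|\le ck^{-1}\mathbf 1_{[k,2k]}$.

Let $\zeta\in C^1([0,\infty))$ be constant on $[M,\infty)$ and let $k\ge2M$. On the set $\{\Tk\le M\}$, the inequality $\rho_\e\ge k$ implies $T_k(\rho_\e)-\Tk\ge k/2$. So on this set
\[
|T_k(\rho_\e)-\rho_\e T_k'(\rho_\e)|^2\le4k^2\mathbf 1_{\{\rho_\e\ge k\}}\le ck^{1-\gamma}|T_k(\rho_\e)-\Tk|^{\gamma+1}.
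\]
By \eqref{osc} and the Cauchy--Schwarz inequality, $\|\zeta'(\Tk)f_k\|_{L^1(\tQ)}\le ck^{(1-\gamma)/2}$. Lemma \ref{dl} now shows that the left-hand side of \eqref{renorm}, with $\Tk$ in place of $\rho$, is a measure whose total variation tends to zero as $k\to\infty$. Since $\Tk\to\rho$ in $L^1(\tQ)$, equation \eqref{renorm} holds for this $\zeta$. Adding multiples of the continuity equation, we obtain it for all $\zeta\in C^1([0,\infty))$ which are affine for large arguments.

In particular, $T_k(\rho)\in C([0,T];L^1)$ by Lemma \ref{dl}. As $T_k(\rho)\to\rho$ in $L^\infty L^1$, also $\rho\in C([0,T];L^1)$.

\medskip\noindent\emph{Step 3: Conclusion.} The function $L_k(r):=r\int_1^rT_k(z)z^{-2}\,dz$ is convex. It equals $r\log r$ on $[0,k]$, is affine on $[2k,\infty)$ and satisfies $rL_k'-L_k=T_k$. We integrate \eqref{aren} with $\zeta=L_k$. We also integrate \eqref{renorm} with $\zeta=L_k(\cdot+\eta)$ and let $\eta\to0$. This gives
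\begin{align*}
\int_{\Tor}L_k(\rho_\e(t))-L_k(\rho_{0,\e})&\le-\int_0^t\!\!\int_{\Tor}T_k(\rho_\e)\dv v_\e,\\
\int_{\Tor}L_k(\rho(t))-L_k(\rho_0)&=-\int_0^t\!\!\int_{\Tor}T_k(\rho)\dv u.
\end{align*}
We subtract, integrate over $t$ and use $\Theta_k\ge0$ and \eqref{outside}:
\[
\limsup_{\e\to0}\iint L_k(\rho_\e)-L_k(\rho)\le\iint(T-t)\big((T_k(\rho)-\Tk)\dv u-\Theta_k\big)\le c\|T_k(\rho)-\Tk\|_{L^2(Q^f)}.
\]
Let $L(r):=r\log r$. Since $|L_k-L|\le L\mathbf 1_{(k,\infty)}$ and $\rho_\e$ is bounded in $L^\gamma(\tQ)$, we may let $k\to\infty$. By \eqref{osc} we get $\limsup_{\e\to0}\iint L(\rho_\e)\le\iint L(\rho)$. As convex functionals are weakly lower semicontinuous, the non-negative functions
\[
L(\rho_\e)+L(\rho)-2L\Big(\frac{\rho_\e+\rho}2\Big)
\]
tend to zero in $L^1(\tQ)$. By strict convexity, a subsequence of $\rho_\e$ converges to $\rho$ almost everywhere. With Lemma \ref{equi} and \eqref{err2} we arrive at
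\begin{equation}\label{strong}
\rho_\e\to\rho\quad\text{in }L^1(\tQ),\qquad[p_\e]\to a\rho^\gamma\quad\text{in }L^1_{\rm loc}(Q^f).
\end{equation}

\subsection{Proof of the main result}

We have established the regularity required in Definition \ref{def}, property (i), the continuity equation with its initial value, and the induction equation. Four points remain.

\medskip\noindent\emph{Momentum equation.} Let $\phi\in T(S)$. Then $\D(\phi)$ and $\dv\phi$ have compact support in $Q^f$, so the penalization term in \eqref{au} vanishes for small $\e$. By symmetry, $(\rho_\e u_\e\otimes u_\e):\nabla\phi=(\rho_\e u_\e\otimes u_\e):\D(\phi)$. Hence \eqref{convective}, \eqref{lorentz} and \eqref{strong} allow us to pass to the limit in \eqref{au}, \eqref{conservative}, and we obtain \eqref{momentum}.

\medskip\noindent\emph{Initial conditions.} Let $\phi$ and $b$ be as in (iv). There is $t_0>0$ such that, for small $\e$ and $t\le t_0$, $H_\e(t)$ vanishes on the supports of $\D(\phi)$ and $\curl b$. By \eqref{au}, \eqref{aB}, \eqref{b1} and \eqref{err1}, for $t\le t_0$,
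\[
\Big|\int_\Omega\big((\rho_\e u_\e)(t)-(\rho u)_0\big)\cdot\phi\Big|+\Big|\int_\Omega(B_\e(t)-B_0)\cdot b\Big|\le c\sqrt t+o(1)\qquad\text{as }\e\to0.
\]
The weak limits therefore satisfy the bound $c\sqrt t$ for almost all $t\le t_0$.

\medskip\noindent\emph{Energy inequality.} We integrate \eqref{aenergy} with $\theta=1$ over $(0,t)$, drop the two non-negative terms containing $\e$, and integrate in $t$ against a non-negative test function. The right-hand side and the initial energy converge. On the left-hand side we use weak lower semicontinuity, noting that $\sqrt{\rho_\e}u_\e\rightharpoonup\sqrt\rho u$ in $L^2(Q)$ by \eqref{strong}. This gives \eqref{energy}.

\medskip\noindent\emph{General renormalizations.} Let $\zeta$ be as in (ii) and put $h(r):=\zeta(r)/r$, so that $r\zeta'-\zeta=r^2h'$. Define $\zeta^k(r):=\zeta(r)$ for $r\le k$ and $\zeta^k(r):=rh(k)$ for $r>k$. We round off the corner by using $rh(\vartheta(r))$ for $r>k$, where $\vartheta$ is smooth, equals the identity on $[0,k]$, is constant on $[k+\eta,\infty)$ and satisfies $0\le\vartheta'\le1$. Step 2 applies to the rounded function, and $\eta\to0$ gives
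\[
\partial_t\zeta^k(\rho)+\dv(\zeta^k(\rho)u)+\mathbf 1_{\{\rho\le k\}}\big(\zeta'(\rho)\rho-\zeta(\rho)\big)\dv u=0.
\]
Choose $k_n\ge n$ with $|h(k_n)|\le1+\inf_{r\ge n}|h(r)|$. Then $|\zeta^{k_n}(r)|\le r+|\zeta(r)|$, and \eqref{renorm} follows by dominated convergence. Theorem \ref{main} is proved.\hfill$\Box$

\section{Appendix}

The first lemma is a variant of \cite[Lemma 5.1]{lions}.

\begin{lemma}\label{product}
Let $1<r\le\infty$. Assume that $y_\e\overset*\rightharpoonup y$ in $L^\infty L^r$ and $\partial_ty_\e=\dv A_\e+a_\e$, with $A_\e$ and $a_\e$ bounded in $L^1(\tQ)$. Assume that $z_\e\rightharpoonup z$ in $L^1(\tQ)$ and that $z_\e$ is spatially compact in $L^1L^{r'}$. Then $\iint\chi y_\e z_\e\to\iint\chi yz$ for all $\chi\in C^\infty([0,T]\times\Tor)$.
\end{lemma}

\begin{proof}
As $\chi y_\e$ satisfies the same assumptions as $y_\e$, we may take $\chi=1$. We write
\[
\iint y_\e z_\e=\iint y_\e(z_\e-[z_\e]_\delta)+\iint[y_\e]_\delta z_\e.
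\]
The first term on the right is small for small $\delta$, uniformly in $\e$. By lower semicontinuity the same is true for $y$ and $z$. For fixed $\delta$, the sequence $[y_\e]_\delta$ is bounded in $L^\infty(\tQ)\cap W^{1,1}(\tQ)$, so it converges to $[y]_\delta$ boundedly and in measure. Since $z_\e$ is equi-integrable, the second term converges to $\iint[y]_\delta z$.
\end{proof}

The second lemma is the regularization argument of DiPerna and Lions \cite{dl}, with a measure on the right-hand side.

\begin{lemma}\label{dl}
Let $u\in L^2H^1$ and $y\in L^\infty(\tQ)$ satisfy $\partial_ty+\dv(yu)=f+\mathfrak m$, where $f\in L^1(\tQ)$ and $\mathfrak m$ is a finite measure. Let $\zeta\in C^1(\R)$ have a bounded derivative. Then
\[
\partial_t\zeta(y)+\dv(\zeta(y)u)+\big(\zeta'(y)y-\zeta(y)\big)\dv u-\zeta'(y)f
\]
is a measure of total variation at most $\|\zeta'\|_{L^\infty}|\mathfrak m|(\tQ)$. If $\mathfrak m=0$, then $y\in C([0,T];L^1)$.
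\end{lemma}

\begin{proof}
Put $y_\delta:=[y]_\delta$. The commutator lemma \cite[Lemma II.1]{dl} states that $\dv(y_\delta u)-\dv[yu]_\delta\to0$ in $L^1(\tQ)$ for such $u$ and $y$. Hence
\[
\partial_ty_\delta+\dv(y_\delta u)=f_\delta+[\mathfrak m]_\delta,\qquad f_\delta\to f\quad\text{in }L^1(\tQ).
\]
Mollify this equation in time, multiply it by $\zeta'$ of the mollified $y_\delta$ and remove the time mollification. Since $\dv(y_\delta u)\in L^1(\tQ)$, this shows that $\partial_t\zeta(y_\delta)+\zeta'(y_\delta)(\dv(y_\delta u)-f_\delta)$ is a measure of total variation at most $\|\zeta'\|_{L^\infty}|\mathfrak m|(\tQ)$. Now
\[
\zeta'(y_\delta)\dv(y_\delta u)=\dv(\zeta(y_\delta)u)+\big(\zeta'(y_\delta)y_\delta-\zeta(y_\delta)\big)\dv u,
\]
and the first assertion follows as $\delta\to0$.

If $\mathfrak m=0$, then $y_\delta\in W^{1,1}(0,T;L^1)$ and $\big|\frac d{dt}\|y_\delta-y_\eta\|_{L^1}\big|\le\|f_\delta-f_\eta\|_{L^1}$. As $y_\delta\to y$ in $L^1(\tQ)$, it follows that $y_\delta$ is a Cauchy family in $C([0,T];L^1)$.
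\end{proof}

\end{document}
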